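\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Zp}{{\mathbb Z}_{\geq 0}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\te}{\theta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ze}{\zeta}
\newcommand{\vp}{\varphi}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prp}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}

\begin{document}
\title{The relaxation time of the shortest queue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{shortest queue, relaxation time, spectral gap, time-dependent distribution}

\begin{abstract}
The exponential rate of convergence to equilibrium is determined for two
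parallel exponential servers of rate $1$ whose customers arrive at rate
$\la<2$ and join the shorter queue. It equals $1-\la$ for $\la\leq\frac12$
and $(\sqrt2-\sqrt\la)^2$ for $\la\geq\frac12$. More generally, we find the
rate in closed form when the shorter and the longer queue have arbitrary
arrival and service rates, and there are three regimes. For the classical
model we also give the Laplace transform of the time-dependent distribution
as an explicit series, and the spectral gap for finite waiting rooms.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A stationary distribution describes a queueing system only after the initial
state has been forgotten, and the relaxation time says how long this takes.
For a birth and death process it can be read off from the spectrum of a
Jacobi matrix. This was done for the $M/M/n$ queue by Karlin and McGregor
\cite{KarlM}, see also Gamarnik and Goldberg \cite{GamaG}. For interacting
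queues the generator is as a rule not symmetrisable, and explicit answers,
such as that of Blanc \cite{Blan} for two queues in series, are scarce.

We consider the shortest queue model of Haight \cite{Haig}. Customers arrive
in a Poisson stream of rate $\la<2$ at two exponential servers of rate $1$,
and each customer joins the shorter queue. The stationary distribution is well
understood through the work of Kingman \cite{King}, Flatto and McKean
\cite{FlatM} and Adan, Wessels and Zijm \cite{AdanWZ}; see \cite{CoheB} for
the approach by boundary value problems and \cite{DestFT} for further
references. The speed of convergence to this distribution has remained open.
Standard drift criteria give convergence at some exponential rate, and there
are numerical results by Grassmann \cite{Gras}. The best explicit estimate we
know in the literature is that of Ma and Maguluri \cite[Thm.~1]{MaM}, who
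bound the total variation distance by ${\mathcal O}((2-\la)^{-3}t^{-1})$.
They point out that the theory of Lund, Meyn and Tweedie \cite{LundMT} would
give an exponential rate, but that it is unclear how to construct the drift
function it requires.

We show that the exact rate, the inverse of the relaxation time, is
\begin{equation}\label{eq:classical}
\ga=\begin{cases} 1-\la, & 0<\la\leq\frac12,\\[2pt]
(\sqrt2-\sqrt\la)^2, & \frac12\leq\la<2.\end{cases}
\end{equation}
For an initially empty system the total variation distance to equilibrium is
at most $\la\ga^{-1}e^{-\ga t}$ for all $t\geq 0$, and the exponent cannot be
improved. So from load $\frac14$ on the two queues relax exactly as fast as a
single server of double speed. Below this load an eigenvalue takes over.

It costs little to let the arrival and service rates of a queue depend in an
arbitrary way on whether it is the shorter or the longer one. This includes
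the symmetric model with dedicated arrivals \cite{FoleM}, \cite{KurkS} and
the model of Tibi \cite{Tibi}. The main result, Theorem \ref{thm:main}, gives
the rate for this four-parameter family. Systems with three or more queues,
and servers with different fixed speeds, are not treated.

The starting point is a solution of the eigenvalue equation consisting of four
exponentials. When no customers join the longer queue, these solutions should
be attributed to Tibi \cite{Tibi}, whose exponential martingales give the
Laplace transform of the time to overflow. We then pass to the differences of
a solution. This is a standard device for monotone chains, see \cite{Chen},
\cite{LundMT}, and the corresponding coupling has been applied to shortest
queues in \cite{Brav}, \cite{MaM}. The new point is that for one value of the
spectral parameter the differences form an explicit positive function. It is
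the optimal drift function in one regime, and deformations of it are optimal
in the other two.

The paper is organised as follows. In \S\ref{sec:sol} we solve the eigenvalue
equation, and in \S\ref{sec:diff} we take differences. In \S\ref{sec:gen} we
relate the differenced equation to convergence to equilibrium. The rate is
determined in \S\S\ref{sec:first}, \ref{sec:other}. The last two sections
concern the classical model. In \S\ref{sec:time} we obtain the time-dependent
version of the series of \cite{AdanWZ}, and in \S\ref{sec:finite} the spectral
gap and the time-dependent blocking probability for finite waiting rooms.

{\em Notation.} The shorter queue has arrival rate $\al>0$ and service rate
$\mu>0$. The longer queue has arrival rate $\be\geq0$ and service rate
$\nu>0$. We put
\begin{equation}\label{eq:notation}
\la=\al+\be,\qquad M=\mu+\nu,\qquad r=\frac\al\mu,\qquad
\eta=\frac\be\nu,\qquad \rho=\frac\la M .
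\end{equation}
Note that $\rho$ is a mean of $r$ and $\eta$ with positive weights. The
classical model is $\be=0$, $\mu=\nu=1$. We write $o=(0,0)$, and
$\|p-p'\|=\sup_A|p(A)-p'(A)|$ for the total variation distance. The letter
$C$ without a subscript denotes positive constants depending only on the
parameters.

\section{The eigenvalue equation and its solutions}\label{sec:sol}

In this section we define the generator $L$ and solve $Lf=sf$.

The state is the ordered pair of queue lengths, an element of
$S=\{(i,j)\in\Z^2\mid 0\leq i\leq j\}$. For a function $f$ on $\Z^2$ put
\begin{equation*}
\begin{split}
L_0f(i,j)={}&\al f(i+1,j)+\mu f(i-1,j)\\
&+\be f(i,j+1)+\nu f(i,j-1)-(\la+M)f(i,j).
\end{split}
\end{equation*}
Given a function $g$ on $S$, let $\bar g$ be its symmetric extension to
$\Zp^2$, extended further by $\bar g(-1,b)=\bar g(0,b)$ and
$\bar g(a,-1)=\bar g(a,0)$. The generator is defined by $Lg=L_0\bar g$ on
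$S$. In particular, from $(i,i)$ the chain jumps to $(i,i+1)$ at rate $\la$
and, if $i\geq1$, to $(i-1,i)$ at rate $M$. The chain is irreducible and has
bounded rates, and we put $P_t=e^{tL}$.

If $f$ is a function on $\Z^2$ with $f(-1,j)=f(0,j)$ for $j\geq0$, then its
restriction to $S$ satisfies
\begin{equation}\label{eq:LL0}
Lf(i,j)=L_0f(i,j)+\de_{i,j}\,Df(i),
\end{equation}
where
$$
Df(i)=\al\bigl(f(i,i+1)-f(i+1,i)\bigr)+\nu\bigl(f(i-1,i)-f(i,i-1)\bigr).
$$
For $f(i,j)=x^iy^j$ we have $L_0f=\psi(x,y)f$, and
\begin{equation}\label{eq:symbols}
\begin{split}
\psi(x,y)&=\al x+\frac\mu x+\be y+\frac\nu y-\la-M,\\
Df(i)&=(y-x)\Bigl(\al+\frac\nu{xy}\Bigr)(xy)^i .
\end{split}
\end{equation}

For $z\neq0,1$ put $w=1/(rz)$ and define
\begin{equation}\label{eq:defPsi}
\Psi_z(i,j)=\frac{z^j}{z-1}\Bigl((1-w^{-1})[i+1]-w^i\Bigr),
\qquad [n]=\frac{z^n-w^n}{z-w}.
\end{equation}
Here $[n]$ is a Laurent polynomial in $z$ and $w$, so $z=w$ is allowed. From
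$[i+2]=z[i+1]+w^{i+1}$ we obtain
\begin{equation}\label{eq:diffPsi}
\begin{split}
\Psi_z(i+1,j)-\Psi_z(i,j)&=(1-w^{-1})\,z^j\,[i+1],\\
\Psi_z(i,j+1)-\Psi_z(i,j)&=z^j\bigl((1-w^{-1})[i+1]-w^i\bigr).
\end{split}
\end{equation}

\begin{Lem}\label{lem:sol}
Let $s\neq0$, and let $z$ and $\ze$ be the roots of $\psi(x,x)=s$, that is, of
$\la x^2-(s+\la+M)x+M=0$. Then $f=\Psi_z-\Psi_\ze$ satisfies $Lf=sf$ on $S$,
and $f(o)=r\la(\ze-z)/s$.
\end{Lem}

\begin{proof}
We have $\la(1-z)(1-\ze)=-s$, so neither root is $1$. If $z\neq w$, then
$\Psi_z$ is a linear combination of $z^iz^j$ and $w^iz^j$, and the latter has
coefficient $-1/(z-w)$. Since $zw=\mu/\al$ we have $\psi(w,z)=\psi(z,z)$.
Hence \eqref{eq:symbols} gives
$$
L_0\Psi_z=\psi(z,z)\Psi_z,\qquad D\Psi_z(i)=-(\al+\nu r)\,r^{-i}.
$$
By continuity in $z$ this also holds if $z=w$. The second expression does not
depend on $z$, so $Df=0$. Moreover $f(-1,j)=f(0,j)$ by \eqref{eq:diffPsi},
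since $[0]=0$. Now \eqref{eq:LL0} gives $Lf=sf$. The value at $o$ follows from
$\Psi_z(o)=-rz/(z-1)$.
\end{proof}

For $z\neq\ze$ we denote the solution with value $1$ at $o$ by
\begin{equation}\label{eq:defF}
F_s=\frac{s\,(\Psi_z-\Psi_\ze)}{r\la(\ze-z)} .
\end{equation}

\section{Differenced form of the eigenvalue equation}\label{sec:diff}

We next look at the effect of adding one customer. For a function $g$ on $S$
put
$$
\nabla g(a,b)=\bar g(a+1,b)-\bar g(a,b),\qquad (a,b)\in\Zp^2 .
$$
Let $L_1$ be the operator $L_0$ with the pairs $(\al,\mu)$ and $(\be,\nu)$
interchanged. For a function $\vp$ on $\Zp^2$ we use the conventions
$\vp(-1,b)=0$ and $\vp(a,-1)=\vp(a,0)$, and we define
\begin{equation}\label{eq:defQ}
Q\vp(a,b)=\begin{cases}L_0\vp(a,b),&a<b,\\ L_1\vp(a,b),&a\geq b.\end{cases}
\end{equation}
So $Q$ generates a Markov chain on $\Zp^2$ which is killed when its first
coordinate jumps to $-1$. The diagonal entries of $Q$ are
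$-\la-M+\mu\de_{b,0}$. The chain is irreducible, since the jumps of rate $\al$
lead from $o$ to every $(n,n)$ and all downward jumps have positive rate.

\begin{Lem}\label{lem:intertwine}
For every function $g$ on $S$ we have $\nabla Lg=Q\nabla g$.
\end{Lem}

\begin{proof}
By symmetry $\overline{Lg}(a,b)$ equals $L_0\bar g(a,b)$ for $a\leq b$ and
$L_1\bar g(a,b)$ for $a\geq b$. If $a<b$, the first expression applies at both
$(a,b)$ and $(a+1,b)$. If $a\geq b$, the second applies at both points.
Subtract, and note that $\bar g(0,b)-\bar g(-1,b)=0$ and
$\bar g(a+1,-1)-\bar g(a,-1)=\nabla g(a,0)$, in agreement with the conventions
in \eqref{eq:defQ}.
\end{proof}

\begin{Lem}\label{lem:positive}
Put $z=r/\rho$, $w=\rho/r^2$ and
\begin{equation}\label{eq:defh}
\begin{split}
h_0(a,b)&=\sum_{k=0}^a w^k\,z^{a+\max(b-k,0)},\\
\ga_0&=\nu(1-r)\Bigl(1-\frac\eta r\Bigr)=M(1-r)\Bigl(1-\frac\rho r\Bigr).
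\end{split}
\end{equation}
Then $Qh_0=-\ga_0h_0$ for all values of the parameters. If $z\geq1$ and
$w\geq1$, then $h_0$ is non-decreasing in each variable and
\begin{equation}\label{eq:boundh0}
1=h_0(o)\leq h_0(a,b)\leq(a+1)\,r^{-a-b}.
\end{equation}
\end{Lem}

\begin{proof}
The two expressions for $\ga_0$ agree because $\al/r=\mu$. At each point the
identity $Qh_0=-\ga_0h_0$ is continuous in the parameters, so we may assume
that none of $r$, $z$, $w$ equals $1$. For $s=-\ga_0$ the roots in Lemma
\ref{lem:sol} are $\ze=1/r$ and $z=r/\rho$, and $w=1/(rz)$ as in
\eqref{eq:defPsi}. Furthermore $\Psi_\ze(i,j)=-(zw)^j/(zw-1)$. So for
$f=\Psi_z-\Psi_\ze$ we find from \eqref{eq:diffPsi}
$$
\nabla f(a,b)=\begin{cases}(1-w^{-1})\,z^b\,[a+1],&a<b,\\[2pt]
z^a\bigl((1-w^{-1})[b+1]+w^a-w^b\bigr),&a\geq b.\end{cases}
$$
Now use $[n+1]=\sum_{k=0}^nw^kz^{n-k}$ and
$w^a-w^b=(1-w^{-1})\sum_{k=b+1}^aw^k$. In both cases we get
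$\nabla f=(1-w^{-1})h_0$, and Lemmas \ref{lem:sol} and \ref{lem:intertwine}
give $Qh_0=-\ga_0h_0$.

If $z,w\geq1$, each term in \eqref{eq:defh} is non-decreasing in $a$ and $b$
and lies between $1$ and $(zw)^{a+b}=r^{-a-b}$.
\end{proof}

The function $h_0$ is always positive, but $\ga_0$ is not always the
relaxation rate. Up to the end of \S\ref{sec:other} we assume
\begin{equation}\label{eq:stable}
\rho<1,\qquad \eta<1 .
\end{equation}
These conditions are necessary for ergodicity, since $i+j$ and $j$ dominate
$M/M/1$ queues with loads $\rho$ and $\eta$. We distinguish three cases, and
in each of them we define $\ga>0$ and $\te\in(0,1)$:
\begin{equation}\label{eq:cases}
\begin{array}{llll}
(1)&\sqrt\eta<r<\sqrt\rho,\quad&\ga=\nu(1-r)(1-\eta/r),\quad&\te=r,\\[3pt]
(2)&r\geq\sqrt\rho,&\ga=(\sqrt M-\sqrt\la)^2,&\te=\sqrt\rho,\\[3pt]
(3)&r\leq\sqrt\eta,&\ga=(\sqrt\nu-\sqrt\be)^2,&\te=\sqrt\eta.
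\end{array}
\end{equation}
In case (2) we have $r>\rho$, hence $\eta<\rho$ and $\sqrt\eta<r$. So exactly
one of the cases applies.

\section{Generalities on convergence to equilibrium}\label{sec:gen}

In this section we reduce the problem to estimates for the sub-Markovian
semigroup $T_t=e^{tQ}$. Since $L$ and $Q$ are bounded operators on bounded
functions, Lemma \ref{lem:intertwine} gives $\nabla P_tg=T_t\nabla g$ for
bounded $g$. Since $Lg(o)=\la\nabla g(o)$, it follows that
\begin{equation}\label{eq:derivative}
\frac{d}{dt}P_tg(o)=\la\,(T_t\nabla g)(o).
\end{equation}

The matrix $Q+\la+M$ has non-negative entries, finitely many in each row.
Expanding its exponential shows, for any function $h>0$, that
\begin{equation}\label{eq:super}
Qh\leq-\ga h\quad\Longrightarrow\quad T_th\leq e^{-\ga t}h,
\end{equation}
and that equality on the left implies equality on the right.

We call $h$ a {\em drift function} if, with $\ga$ and $\te$ as in
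\eqref{eq:cases},
\begin{equation}\label{eq:drift}
Qh\leq-\ga h,\qquad 1=h(o)\leq h(a,b)\leq(a+1)\,\te^{-a-b}.
\end{equation}

\begin{Lem}\label{lem:gen}
Assume that a drift function exists. Then there is a stationary distribution
$\pi$, and for $x=(i,j)\in S$, $n=i+j$ and $t\geq0$
\begin{equation}\label{eq:upper}
\|P_t(x,\cdot)-\pi\|\leq\Bigl(\frac\la\ga+n^2\te^{-n}\Bigr)e^{-\ga t}.
\end{equation}
Moreover,
\begin{equation}\label{eq:empty}
P_t(o,o)-\pi(o)=\la\int_t^\infty T_u(o,o)\,du .
\end{equation}
\end{Lem}

\begin{proof}
Let $g$ be an indicator function. Then $|\nabla g|\leq1\leq h$, so
\eqref{eq:super} gives $|\nabla P_tg|\leq e^{-\ga t}h$. By
\eqref{eq:derivative} we get
$\|P_t(o,\cdot)-P_{t'}(o,\cdot)\|\leq\la\ga^{-1}e^{-\ga t}$ for $t'\geq t$.
So $P_t(o,\cdot)$ converges in total variation to a probability distribution
$\pi$, which is necessarily stationary, and \eqref{eq:upper} holds for $x=o$.

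Going from $o$ to $x$ by adding one customer at a time, we write
$P_tg(x)-P_tg(o)$ as a sum of $n$ values $\nabla P_tg(a,b)$ with $a+b<n$. Each
is at most $n\te^{-n}e^{-\ga t}$ in absolute value, and \eqref{eq:upper}
follows. Finally, if $g$ is the indicator function of $o$, then $-\nabla g$ is
the indicator function of $o$ in $\Zp^2$. Integrating \eqref{eq:derivative}
gives \eqref{eq:empty}.
\end{proof}

So in each case we need a drift function and a lower bound for $T_t(o,o)$.

\section{The relaxation rate in the first case}\label{sec:first}

In this section $\sqrt\eta<r<\sqrt\rho$. Then $r>\eta$, hence $r>\rho$, and
the numbers $z$ and $w$ of Lemma \ref{lem:positive} both exceed $1$. We use
Foster's criterion in the following form. An irreducible chain with bounded
rates and finitely many possible jumps from each state is positive recurrent
if its generator maps some function $W\geq0$ to a function which is at most
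$-1$ outside a finite set.

\begin{Prp}\label{prop:first}
In case (1) the function $h_0$ is a drift function, and $e^{\ga t}T_t(o,o)$
has a finite positive limit as $t\to\infty$.
\end{Prp}

\begin{proof}
We have $\ga=\ga_0$, so the first statement is Lemma \ref{lem:positive}. By
the case of equality in \eqref{eq:super},
$$
e^{\ga t}\,T_t(x,y)\,h_0(y)/h_0(x)
$$
is the transition function of an irreducible Markov chain with bounded rates
and without killing. Its generator is $W\mapsto h_0^{-1}(Q+\ga)(h_0W)$. It
suffices to show that this chain is positive recurrent.

Put $\ze=1/r=zw$, so that $1<z<\ze$. We have
$\psi(z,z)=\psi(\ze,\ze)=\psi(1,\ze)=-\ga$. The derivative of $\psi(1,y)$ at
$y=\ze$ is $\be-\nu r^2<0$. So we can choose $v\in(\ze,\ze^2)$ with
$\psi(1,v)<-\ga$, and then $u$ with $\max(z,\sqrt v)<u<\ze$. By strict
convexity $\psi(u,u)<-\ga$. Define
$$
V(a,b)=u^{a+b}+v^{\max(a,b)} .
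$$
Since $V$ is symmetric and positive, $QV\leq\overline{LV}$, the only
difference being the killing at $a=0$. For $(i,j)\in S$ we have
$$
LV(i,j)\leq\psi(u,u)\,u^{i+j}+\psi(1,v)\,v^j+C\,\de_{i,0}\,u^j
+C\,\de_{i,j}\,v^j .
$$
Because $u<v<u^2$, the last two terms divided by $V$ tend to zero as
$j\to\infty$. Hence there is $\varepsilon>0$ with
$(Q+\ga)V\leq-\varepsilon V$ outside a finite set.

The logarithm of the $k$-th term in \eqref{eq:defh} is convex in $k$, so the
largest term occurs for $k=0$ or $k=a$. This gives
$$
h_0(a,b)\leq(a+1)\bigl(z^{a+b}+\ze^{\max(a,b)}\bigr).
$$
Since $z<u$ and $\ze<v$, the function $W=V/h_0$ tends to infinity. So
$h_0^{-1}(Q+\ga)(h_0W)\leq-\varepsilon W\leq-1$ outside a finite set, and
Foster's criterion applies.
\end{proof}

\section{The relaxation rate in the second and third case}\label{sec:other}

In the remaining cases we move the parameters to the boundary of case (1) and
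use Lemma \ref{lem:positive} there. A prime refers to the modified parameters.

\begin{Prp}\label{prop:drift}
In cases (2) and (3) there is a drift function.
\end{Prp}

\begin{proof}
In case (2) put $c=\sqrt\rho/r\leq1$ and
$(\al',\be',\mu',\nu')=(c\al,c\be,\mu/c,\nu/c)$. Then $r'=\rho/r$ and
$\rho'=(r')^2$, so that
$$
z'=r/\rho>1,\qquad w'=1,\qquad \ga_0'=M'(1-r')^2=M'+\la'-2\sqrt{M\la}.
$$
Define
$$
h(a,b)=c^{a+b}h_0'(a,b)=\rho^{-(a+b)/2}\sum_{k=0}^a(\rho/r)^{\min(k,b)} .
$$
This function satisfies the bounds in \eqref{eq:drift}. The matrices
$c^{-a-b}Qc^{a+b}$ and $Q'$ have the same entries off the diagonal. Comparing
the diagonals and using $\mu'\geq\mu$ we find
$$
Qh=\bigl(-\ga_0'+\la'+M'-\la-M-(\mu'-\mu)\de_{b,0}\bigr)h\leq-\ga h .
$$

In case (3) put $\al'=\mu\sqrt\eta\geq\al$ and leave the other parameters
unchanged. Then $r'=\sqrt\eta$ and $\eta\leq\rho'\leq\sqrt\eta$, so that
$z',w'\geq1$ and $\ga_0'=\ga$. The function $h=h_0'$ satisfies the bounds in
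\eqref{eq:drift} by \eqref{eq:boundh0}. It is non-decreasing, and $Q'$ differs
from $Q$ only by additional upward jumps. Hence $Qh\leq Q'h=-\ga h$.
\end{proof}

\begin{Prp}\label{prop:lower}
In cases (2) and (3) we have $T_t(o,o)\geq e^{-\ga t-C\sqrt t}$ for all large
$t$.
\end{Prp}

\begin{proof}
We now use another modification of the parameters. Let $n$ be a positive
integer. In case (2) put $c=\rho^{-1/2}$,
$(\al',\be',\mu',\nu')=(c\al,c\be,\mu/c,\nu/c)$ and
$$
\ell(a,b)=a+b,\qquad x_n=(n,n),\qquad \Phi(a,b)=(a+b-2n)^2+(a-b)^2 .
$$
In case (3), where $\be>0$, put $c=\eta^{-1/2}$,
$(\al',\be',\mu',\nu')=(\al,c\be,\mu,\nu/c)$ and
$$
\ell(a,b)=a,\qquad x_n=(2n,0),\qquad \Phi(a,b)=(a-2n)^2+b^2 .
$$
Let $U=\{\Phi<n^2\}\subset\Zp^2$. On $U$ we have $a+b\leq4n$ and
$|\ell-2n|<n$. Moreover $a,b>0$ on $U$ in case (2), and $a>b$ on $U$ in case
(3). So there is no killing in $U$, and
\begin{equation}\label{eq:tilt}
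c^{-\ell}Qc^{\ell}=Q'-\ga\qquad\text{in the rows indexed by }U.
\end{equation}

Under $Q'$ the function $\ell$ has zero drift on $U$. In case (2) the drift of
$|a-b|$ for $a\neq b$ is
$$
\be'+\mu'-\al'-\nu'=2(\mu'-\al')=2\mu'(1-r/\rho)<0 .
$$
In case (3) the drift of $b$ for $b>0$ is $\al-\mu<0$. Hence $Q'\Phi\leq2R$ on
$U$, where $R=\la'+M'$. By Dynkin's formula, the chain generated by $Q'$ and
started at $x_n$ leaves $U$ by time $\tau$ with probability at most
$2R\tau/n^2$. Restricting to paths that stay in $U$ and using \eqref{eq:tilt},
we get
\begin{equation}\label{eq:stay}
\sum_{y\in U}T_\tau(x_n,y)\geq\tfrac12\,c^{-n}e^{-\ga\tau},\qquad
0\leq\tau\leq n^2/(4R).
\end{equation}

For the chain generated by $Q$ there are paths with at most $4n$ jumps from
$o$ to $x_n$, and from each $y\in U$ to $o$. Let $\de$ be the smallest
positive jump rate. The probability of following a given path with $m\leq4n$
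jumps during a time interval of length $n$ is at least
$$
e^{-(\la+M)n}(\de n)^m/m!\geq e^{-(\la+M)n}(\de/4)^m .
$$
So $T_n(o,x_n)\geq e^{-Cn}$ and $T_n(y,o)\geq e^{-Cn}$. Combine this with
\eqref{eq:stay} for $n=\lceil2\sqrt{Rt}\,\rceil$ and $\tau=t-2n$.
\end{proof}

Inserting Propositions \ref{prop:first}, \ref{prop:drift} and
\ref{prop:lower} in Lemma \ref{lem:gen} we arrive at the main result.

\begin{Thm}\label{thm:main}
Let $\al,\mu,\nu>0$ and $\be\geq0$ satisfy $\al+\be<\mu+\nu$ and $\be<\nu$.
With the notation \eqref{eq:notation} put
$$
\ga=\begin{cases}
\nu\,(1-\sqrt\eta)^2,& r\leq\sqrt\eta,\\[2pt]
\nu\,(1-r)(1-\eta/r),& \sqrt\eta<r<\sqrt\rho,\\[2pt]
(\mu+\nu)(1-\sqrt\rho)^2,& r\geq\sqrt\rho,
\end{cases}
$$
and let $\te$ be $\sqrt\eta$, $r$ or $\sqrt\rho$ respectively. The chain has a
stationary distribution $\pi$, and for every initial state $x$ with $n$
customers
$$
\|P_t(x,\cdot)-\pi\|\leq\Bigl(\frac\la\ga+n^2\te^{-n}\Bigr)e^{-\ga t},
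\qquad t\geq0 .
$$
The exponent is exact:
$$
\lim_{t\to\infty}\frac1t\log\|P_t(o,\cdot)-\pi\|
=\lim_{t\to\infty}\frac1t\log\bigl(P_t(o,o)-\pi(o)\bigr)=-\ga .
$$
If $\sqrt\eta<r<\sqrt\rho$, then $e^{\ga t}(P_t(o,o)-\pi(o))$ has a finite
positive limit.
\end{Thm}

For the classical model $r=\la$, $\rho=\la/2$ and $\eta=0$, which gives the
first corollary.

\begin{Cor}\label{cor:classical}
The relaxation rate of the classical shortest queue model is given by
\eqref{eq:classical}.
\end{Cor}

\begin{Cor}\label{cor:mean}
Let $N(t)$ be the mean number of customers at time $t$ in an initially empty
system, and let $N(\infty)$ be the stationary mean. Then
$$
P_t(o,o)-\pi(o)\leq N(\infty)-N(t)\leq\frac\la\ga\,e^{-\ga t}.
$$
In particular, the mean converges at exactly the rate $\ga$.
\end{Cor}

\begin{proof}
Integrate \eqref{eq:derivative} for $g(i,j)=\min(i+j,m)$ and let $m\to\infty$.
By monotone convergence $N(\infty)-N(t)=\la\int_t^\infty(T_u1)(o)\,du$. Now
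use $T_u(o,o)\leq(T_u1)(o)\leq e^{-\ga u}$ and \eqref{eq:empty}.
\end{proof}

\begin{Rmk}\label{rmk:examples}
(i) Let $\mu=\nu=1$, and let each customer sample two queues with replacement
and join the shorter. Then $\al=3\rho/2$ and $\be=\rho/2$, and all three cases
occur. The rate is $(1-\sqrt{\rho/2})^2$ for $\rho\leq\frac29$, it is
$\frac23-\rho$ for $\frac29\leq\rho\leq\frac49$, and it is
$2(1-\sqrt\rho)^2$ for $\rho\geq\frac49$.

(ii) For $\mu=\nu$ and $\al\geq\be$ each queue has a dedicated arrival stream
of rate $\be$, and a further stream of rate $\al-\be$ joins the shorter queue.
One may then keep track of which queue is which, with ties broken with fixed
probabilities, as in \cite{MaM}. Theorem \ref{thm:main} remains valid for this
finer chain. Indeed, run two copies that differ by one customer with the same
arrival and service clocks. They keep differing by exactly one customer until
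they coincide. In the smaller copy let $a$ be the length of the queue in which
they differ and $b$ the length of the other queue. An arrival from the
flexible stream increases $a$ if $a<b$ and increases $b$ if $a\geq b$, however
ties are broken. So $(a,b)$ has generator $Q$, and the proof of
\eqref{eq:upper} applies. The probability of the empty state is the same for
both chains.
\end{Rmk}

\section{The time-dependent distribution}\label{sec:time}

From here on we consider the classical model $\be=0$, $\mu=\nu=1$, with any
$\la>0$. In this section we determine
$$
G(i,j)=\int_0^\infty e^{-st}P_t\bigl(o,(i,j)\bigr)\,dt,\qquad s>0 .
$$
The form of the series comes from the compensation method of Adan, Wessels and
Zijm \cite{AdanWZ}. The solution $F_s$ of \eqref{eq:defF} allows us to find
its normalisation in closed form. In this section $C$ may depend on $s$.

Put $\si=s+\la+2$, and let $0<z<1<\ze$ be the roots of $\la x^2-\si x+2=0$.
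Define $k(u)=2u+\la/u-\si$ and
$$
u_0=\la\ze,\qquad v_{n+1}=\la/u_n,\qquad u_{n+1}=\si-v_{n+1},\qquad
B_n=u_{n+1}-u_n .
$$
Let $0<u_-<1<u_+$ be the roots of $u^2-\si u+\la=0$. We have $u_0=2/z>2$ and
$B_0=v_1=1/\ze$. It follows that $u_n$ increases strictly to $u_+$ and that
$v_n$ decreases strictly to $u_-$. Since $v_1$ is the smaller zero of $k$, we
have $k(v_n)>0$ for $n\geq2$. For $n\geq1$ put
\begin{equation}\label{eq:defA}
A_n=u_nv_n-\la=u_nB_n=v_nB_{n-1}.
\end{equation}
Then $A_n$ and $B_n$ are positive and strictly decreasing, $A_1=\ze^{-2}$ and
$\ze B_1=1/(\la\ze^2+1)$.

\begin{Prp}\label{prop:time}
Define
\begin{equation*}
\begin{split}
C_1&=\frac{(\la\ze^2+2)(\la\ze^2-1)}{(1-z)(\la\ze-1)(\la\ze^2+1)(u_1-1)},\\
C_n&=-\frac{(1-v_n)\,k(u_n)}{(u_n-1)\,k(v_n)}\,C_{n-1},\qquad n\geq2.
\end{split}
\end{equation*}
Then for $0\leq i<j$ we have the absolutely convergent expansion
\begin{equation}\label{eq:series}
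G(i,j)=\sum_{n=1}^\infty C_nB_n^j\Bigl((u_n-1)\,u_n^i
+(1-v_{n+1})\,v_{n+1}^i\Bigr).
\end{equation}
The remaining values are $G(o)=(1+G(0,1))/(s+\la)$ and
\begin{equation}\label{eq:diagG}
G(i,i)=\si^{-1}\bigl(\la G(i-1,i)+G(i,i+1)\bigr),\qquad i\geq1 .
\end{equation}
\end{Prp}

\begin{proof}
Let $g(i,j)$ be the series in \eqref{eq:series}. Since $k(u_\pm)=u_\pm$ and
$B_n/B_{n-1}\to u_-/u_+$, the ratio of consecutive terms of $\sum|C_n|B_n$
tends to $(1-u_-)/(u_+-1)$. This is less than $1$ because $u_++u_->2$. So
$g(i,j)$ converges absolutely for $j\geq1$ and all $i$, and
\begin{equation}\label{eq:boundg}
|g(i,j)|\leq C A_1^iB_1^{j-i},\qquad 0\leq i<j .
\end{equation}
Define $H$ on $S$ by $H=g$ off the diagonal, by \eqref{eq:diagG} with $H$ in
place of $G$, and by $\la H(o)=g(1,1)-2H(1,1)$. Then $H$ is summable. Viewing
$H$ as a row vector, we first show that $H(s-L)$ vanishes outside $o$.

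At $(i,i)$, $i\geq1$, this is \eqref{eq:diagG}. Termwise we have
$$
\si g(i,j)=\la g(i-1,j)+g(i+1,j)+g(i,j+1),\qquad \la g(-1,j)=g(0,j).
$$
This gives the equation at $(i,j)$ for $j\geq i+2$, and it reduces the
equation at $(i,i+1)$ to
\begin{equation}\label{eq:comp}
g(i+1,i+1)-2H(i+1,i+1)-\la H(i,i)=0 .
\end{equation}
For $i=0$ this is the definition of $H(o)$. Let $i\geq1$, and consider a term
$u^iB^j$ of $g$. It satisfies $B=\si-u-\la/u$. Put $A=uB$ and $v=\si-u$, so
that $A=uv-\la$. The term contributes $A^iv/\si$ to $H(i,i)$, and its
contribution to the left hand side of \eqref{eq:comp} is
$$
\si^{-1}A^i\bigl(\si A-(2A+\la)v\bigr)=-\si^{-1}A^i\,uv\,k(v).
$$
By \eqref{eq:defA} the terms with $A=A_n$ are $u_n^iB_n^j$ and, for $n\geq2$,
$v_n^iB_{n-1}^j$. For $n=1$ the contribution vanishes since $k(v_1)=0$. For
$n\geq2$ the two contributions cancel by the recurrence for $C_n$. This proves
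\eqref{eq:comp}.

Let $\kappa$ be the value of $H(s-L)$ at $o$. Since $H$ is summable and $s-L$
is invertible on summable row vectors, $H=\kappa G$. Apply $H(s-L)$ to the
function which equals $F_s$ for $j\leq K$ and vanishes for $j>K$. As
$LF_s=sF_s$ and $F_s(o)=1$, only boundary terms remain:
\begin{equation}\label{eq:Wronskian}
\kappa=\la F_s(K,K+1)H(K,K)-\sum_{i=0}^KF_s(i,K)H(i,K+1).
\end{equation}
The numbers $z$, $1/(\la z)=\ze/2$ and $1/(\la\ze)=z/2$ are all smaller than
$\ze$. So by \eqref{eq:defPsi}, \eqref{eq:defF} and $s=\la(1-z)(\ze-1)$, the
function $\ze^{-i-j}F_s(i,j)$ is bounded on $S$, and as $i\to\infty$ it tends
to
$$
E=\frac{(1-z)(\la\ze-1)\,\ze^2}{(\ze-z)(\la\ze^2-1)} .
$$
With $c_1=C_1(u_1-1)$ we have $\ze^{2i}H(i,i+d)\to c_1B_1^d$ for $d\geq1$, and
$\ze^{2i}H(i,i)\to c_1/(\si\ze)$. Put $d=K+1-i$ in \eqref{eq:Wronskian} and
let $K\to\infty$. Dominated convergence applies by \eqref{eq:boundg}, and
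\begin{equation*}
\begin{split}
\kappa&=Ec_1\Bigl(\frac\la\si-\sum_{d=1}^\infty\ze^{d-1}B_1^d\Bigr)
=Ec_1\Bigl(\frac\la\si-\frac1{\la\ze^3}\Bigr)\\
&=Ec_1\,\frac{(\ze-z)(\la\ze^2+1)}{\ze^2(\la\ze^2+2)}=1 .
\end{split}
\end{equation*}
Here we used $\si\ze=\la\ze^2+2$ and $\la z\ze=2$. Hence $H=G$, and the
formula for $G(o)$ is the equation at $o$.
\end{proof}

\begin{Rmk}\label{rmk:series}
Put $q=u_-/u_+$. Then $(u_n-u_+)/(u_n-u_-)$ is a constant multiple of $q^n$.
So the ratio of consecutive terms in \eqref{eq:series} is rational in $q^n$,
and the series is of basic hypergeometric type. Both values in
\eqref{eq:classical} are visible in $C_1$. The larger root $\ze$ has a branch
point at $s=-(\sqrt2-\sqrt\la)^2$. To the right of this point $\la\ze-1$
vanishes only if $\la<\frac12$, and then at $s=\la-1$.
\end{Rmk}

\section{Finite waiting rooms}\label{sec:finite}

Let each queue hold at most $K\geq1$ customers. The state space is
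$S_K=\{(i,j)\in S\mid j\leq K\}$, and the generator $L_K$ differs from $L$
only in that arrivals in the state $(K,K)$ are lost. Let $p_K(t)$ be the
probability that an initially empty system is in this state at time $t$. The
limit $p_K(\infty)$ was found by Dester, Fricker and Tibi
\cite[Thm.~1]{DestFT}, and the Laplace transform of the hitting time of
$(K,K)$ by Tibi \cite{Tibi}. We add the spectral gap, that is, the smallest
value of $-\Re s$ over the non-zero eigenvalues $s$ of $L_K$, and a
factorisation of $p_K(t)$.

With $z$ and $\ze$ the roots of $\la x^2-(s+\la+2)x+2=0$, put
$$
R_K(x)=(\la x-1)\sum_{m=0}^K(\la x^2)^m,\qquad
\chi_K(s)=\la^{K-1}\,\frac{R_K(\ze)-R_K(z)}{\ze-z}.
$$
The last expression is a symmetric polynomial in $z$ and $\ze$. Since
$z\ze=2/\la$ and $z+\ze=(s+\la+2)/\la$, it is a monic real polynomial in $s$
of degree $2K$.

\begin{Prp}\label{prop:finite}
We have $\chi_K(s)=\prod_{m=1}^{2K}(s+\ga_m)$ with
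$0<\ga_1\leq\dots\leq\ga_{2K}$. The spectral gap of $L_K$ is $\ga_1$, and
$$
p_K(t)=\frac{\la^{2K}}{\ga_1\cdots\ga_{2K}}\;
{\mathbb P}(X_1+\dots+X_{2K}\leq t),
$$
where the $X_m$ are independent exponential random variables with rates
$\ga_m$.
\end{Prp}

\begin{proof}
Let $s>0$. The function $(s-L_K)F_s$ vanishes on $S_K$ except at $(K,K)$,
where it equals $\la\bigl(F_s(K,K+1)-F_s(K,K)\bigr)$. By \eqref{eq:diffPsi},
$$
\Psi_z(K,K+1)-\Psi_z(K,K)=-\la^{-K}\bigl(R_K(z)+1\bigr),
$$
so this value is $s\la^{-2K}\chi_K(s)$. Applying $(s-L_K)^{-1}$ and evaluating
at $o$ gives
\begin{equation}\label{eq:LTp}
\int_0^\infty e^{-st}p_K(t)\,dt=\frac{\la^{2K}}{s\,\chi_K(s)} .
\end{equation}

Assume first that $\la\neq\frac12$. Then $R_K$ has no zeros on the circle
$|x|=\sqrt{2/\la}$, and it has at least $2K$ zeros inside. Let
$\ze=\sqrt{2/\la}\,e^{i\phi}$, where $\phi$ runs from $0$ to $\pi$. The value
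$R_K(\ze)$ is real at both ends, and its argument increases by at least
$2K\pi$. So it is real for at least $2K-1$ values $\phi\in(0,\pi)$. With
$z=\bar\ze$ these give $2K-1$ distinct real zeros
$s=2\sqrt{2\la}\cos\phi-\la-2$ of $\chi_K$, and the remaining zero is then
real as well. For $\la=\frac12$ the zeros are real by continuity. Since $p_K$
is bounded, \eqref{eq:LTp} shows that they are negative. Inverting
\eqref{eq:LTp} gives the formula for $p_K(t)$. It also shows that each
$-\ga_m$ is a pole of the resolvent, hence an eigenvalue of $L_K$.

Let $Q_K$ be the restriction of the matrix $Q$ to
$\{0\leq a\leq K-1,\ 0\leq b\leq K\}$. It is irreducible. Extending a function
$g$ on $S_K$ by $g(K,K+1)=g(K,K)$, we obtain $\nabla L_K=Q_K\nabla$ from Lemma
\ref{lem:intertwine}. The kernel of $\nabla$ consists of the constants. So
every non-zero eigenvalue of $L_K$ is an eigenvalue of $Q_K$, and its real
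part is at most the Perron--Frobenius eigenvalue $-\ga_\ast$ of $Q_K$. As in
\eqref{eq:derivative},
$$
p_K'(t)=\la\,e^{tQ_K}\bigl(o,(K-1,K)\bigr),
$$
which is asymptotic to a positive multiple of $e^{-\ga_\ast t}$. On the other
hand, $p_K'$ is a multiple of the density of $X_1+\dots+X_{2K}$, which decays
with exponent $\ga_1$. Hence $\ga_\ast=\ga_1$.
\end{proof}

\end{document}
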